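\documentclass[a4paper,11pt]{amsart}
\usepackage{latexsym,amssymb}
\usepackage{stmaryrd}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\let\op=\llbracket
\let\cl=\rrbracket
\def\pv#1{\ensuremath{\mathsf{#1}}}
\def\Cl#1{\ensuremath{\mathcal{#1}}}
\def\Gr#1{\mathrel{\mathcal{#1}}}
\def\IH{\ensuremath{\mathsf{Inv}_{\mathsf H}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}

\title{Pseudovarieties generated by inverse semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  By a theorem of Ash, a finite semigroup divides a finite inverse
  semigroup exactly when its idempotents commute. We study the same
  question when the subgroups of the inverse semigroup must lie in a
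  pseudovariety of groups \pv H. We prove that it is decidable
  whenever \pv H is decidable and locally finite. In particular, the
  pseudovariety generated by the finite aperiodic inverse semigroups
  has a decidable, in fact PSPACE-complete, membership problem. In
  contrast, the question is undecidable for Abelian groups, for
  $p$-groups, for nilpotent groups, and for every other \pv H that is
  not locally finite and fails a natural extension property. We also
  determine the pseudovariety generated by the finite ordered monoids
  satisfying $1\le x^n$. It is decidable in polynomial time and, for
  $n\ge2$, it is smaller than was conjectured by Almeida and Kl\'\i ma.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Through Eilenberg's correspondence, many questions on regular
languages become membership problems for pseudovarieties of finite
semigroups \cite{Almeida,RS}. When a pseudovariety is given by
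generators, its members can usually be enumerated, and the difficulty
lies in recognizing the semigroups that are left out. A model result
is Ash's theorem \cite{Ash}: the class \pv{Inv} of finite inverse
semigroups generates the pseudovariety \pv{ESl} of finite semigroups
with commuting idempotents.

Ash's theorem gives no control over the subgroups of the inverse
semigroup that it provides. The problem of describing the divisors of
finite \emph{aperiodic} inverse semigroups is often attributed to
Sch\"utzenberger. Higgins and Margolis \cite{HM} showed that the
natural candidate, the class $\pv A\cap\pv{ESl}$ of aperiodic members
of \pv{ESl}, is too large. We know of no earlier algorithm for this
problem. More generally, for a pseudovariety of groups \pv H, one may
consider the pseudovariety \IH\ generated by the finite inverse
semigroups whose subgroups lie in~\pv H.

Almeida and Kl\'\i ma \cite{AKlc} proved that $\pv A\cap\pv{ESl}$ is
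not locally countable, that is, it has uncountable finitely generated
relatively free profinite semigroups. They also observed that, for a
pseudovariety of groups, local countability, local finiteness and
bounded exponent are equivalent \cite[Theorem~3.1]{AKlc}. We show that
this condition on \pv H governs the decidability of~\IH.

On the positive side, if \pv H is locally finite and decidable, then
\IH\ is decidable (Corollary~\ref{c:decidable}). In the aperiodic
case we obtain an explicit criterion and show that membership is
PSPACE-complete (Theorems~\ref{t:criterion} and~\ref{t:pspace}). The
same method decides the pseudovariety generated by the monoids of
injective order-preserving partial maps.

On the negative side, if \pv H is not locally finite, then \IH\ is
undecidable, unless \pv H has an extension property for partial
permutations (Theorem~\ref{t:undecidable}). Some such exception is
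needed, because of Ash's theorem. The extension property fails for
Abelian groups, $p$-groups, nilpotent groups and supersolvable groups;
we do not settle whether it fails for solvable groups. Thus, for
instance, no algorithm decides whether a finite semigroup divides a
finite inverse semigroup with Abelian subgroups. The classical
undecidable pseudovarieties of \cite{ABR,AS} were, by comparison,
constructed for that purpose.

The proof of the positive result bounds the number of times a value
can change along a sequence of ever finer approximations. A similar
argument applies to the pseudovariety generated by the ordered monoids
satisfying $1\le x^n$. Almeida and Kl\'\i ma left its decidability
open and conjectured a basis for it \cite{AKins,AKlc}. We find a basis,
prove decidability, and refute the conjecture for every $n\ge2$
(Theorem~\ref{t:powers} and Corollary~\ref{c:powers}).

The paper is organized as follows. Section~\ref{sec:prelims}
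translates the problem into the language of graphs.
Section~\ref{sec:chains} studies the insertion of idempotents into a
pseudoword along the strongly connected components of a graph; cutting
a word into regular factors and connecting letters is an idea of Ash
\cite{Ash}. Sections~\ref{sec:bounded} and~\ref{sec:aperiodic} contain
the algorithms. Section~\ref{sec:unbounded} proves undecidability by
simulating counter machines with two tokens moving in a finite
covering of a graph. Section~\ref{sec:powers} deals with $1\le x^n$.

\section{Preliminaries}
\label{sec:prelims}

See \cite{Almeida,RS} for finite and profinite semigroups and Green's
relations, and \cite{Stallings} for coverings and foldings of graphs.
We write $\langle\Cl K\rangle$ for the pseudovariety generated by a
class \Cl K. A pseudovariety is \emph{decidable} if its membership
problem is.

Let \pv H be a pseudovariety of groups. The class of finite inverse
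semigroups with subgroups in \pv H is closed under finite direct
products and under adjoining an identity. Hence $S\in\IH$ if and only
if $S^1$ divides a member of this class, and we may work with monoids.
The groups in \IH\ are those of \pv H, so \IH\ can only be decidable if
\pv H is.

Throughout, $A$ is a finite alphabet and $\varphi:A^*\to M$ is a
homomorphism onto a finite monoid. We also write $\varphi$ for its
continuous extension to the free profinite monoid on~$A$, whose
elements are called \emph{pseudowords}. For $s\in M$, let $\delta(s)$
be the number of elements $t\ge_{\Cl J}s$.

A \emph{graph} is a finite directed graph with edges labeled by
letters. Morphisms preserve labels. In a quotient, parallel edges with
the same label are identified. The \emph{Cayley graph} of $M$ has
vertex set $M$ and edges $s\xrightarrow as\varphi(a)$. A pseudoword
\emph{leads from $p$ to $q$} if it is a limit of labels of directed
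paths from $p$ to~$q$.

A graph $\Gamma$ is \emph{deterministic} if the letters act on its
vertices as partial maps, and \emph{reversible} if they act as partial
injections. In the latter case pseudowords act as partial injections,
and \emph{idempotent pseudowords act as partial identities}. The
\emph{signed words}, that is, the words over $A\cup A^{-1}$, also act,
and they induce an inverse monoid $I(\Gamma)$.

For a set $X$ of vertices of a reversible graph $\Gamma$, let $G_X$ be
the group of permutations of $X$ induced by the signed words that map
$X$ bijectively onto itself. It divides $I(\Gamma)$, and every
subgroup of $I(\Gamma)$ embeds in some $G_X$. Thus the subgroups of
$I(\Gamma)$ lie in \pv H if and only if all the $G_X$ do. We then call
$\Gamma$ an \emph{\pv H-graph}, or an \emph{aperiodic graph} if \pv H
is trivial.

A class \Cl C of reversible graphs is \emph{hereditary} if, over each
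alphabet, it is closed under isomorphisms, subgraphs and finite direct
products. This includes the empty product, which has one vertex and a
loop for each letter. The \pv H-graphs form a hereditary class, which
is also closed under disjoint unions: for subgraphs use the groups
$G_X$, and for products and unions use the monoids $I(\Gamma)$.

Let \Cl C be hereditary. For any graph \Cl A, let $\Cl A^\flat$ be its
image in the product of all its quotients that belong to~\Cl C. Then
$\Cl A^\flat\in\Cl C$, and every morphism from \Cl A to a member of
\Cl C factors through~$\Cl A^\flat$.

Say that $\varphi$ is \emph{\Cl C-determined} if there are finitely
many graphs in \Cl C such that words acting alike on all of them have
the same image under~$\varphi$. This forces the idempotents of $M$ to
commute. By the Wagner--Preston representation, $M\in\IH$ if and only
if $\varphi$ is determined by the class of \pv H-graphs. Write $u\sim
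v$ if the pseudowords $u$ and $v$ act alike on every graph in~\Cl C.
By compactness, $\varphi$ is \Cl C-determined if and only if $u\sim v$
implies $\varphi(u)=\varphi(v)$.

\begin{Lemma}
  \label{l:ecom}
  Suppose that the idempotents of $M$ commute, and let $e,g\in M$ be
  idempotents.
  \begin{enumerate}[(i)]
  \item If $t\Gr Re$ and $tg\Gr Re$, then $tg=t$.
  \item If $es\Gr Re$ and $s\le_{\Cl J}e$, then $es=s$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  Comparable \Cl J-equivalent idempotents of a finite monoid are
  equal. For (i), take an idempotent $h\Gr Lt$. Then $hg\Gr Ltg\Gr Jh$,
  so $hg=h$ and $tg=thg=t$. In (ii) we have $s\Gr Je$, so there is an
  idempotent $h\Gr Rs$. Since $eh\Gr Res\Gr Re$, we get $e=eh=h$.
\end{proof}

\section{Chains and idempotent pse\-udo\-words}
\label{sec:chains}

Let $\Delta$ be a strongly connected deterministic graph with a base
vertex~$p$; a single vertex with no edges is allowed. Let $L_\Delta$
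be the monoid of words leading from $p$ to~$p$. Fix an idempotent
$z_\Delta$ in the minimum ideal of the closure of~$L_\Delta$. If the
idempotents of $M$ commute, then the minimum ideal of
$\varphi(L_\Delta)$ is a group with identity $\varphi(z_\Delta)$. In
particular, $\varphi(z_\Delta)$ is then computable.

\begin{Lemma}
  \label{l:lift}
  Let $X$ be the domain of $z_\Delta$ in a reversible graph~$\Gamma$.
  There are sets $X_q$ of vertices of $\Gamma$, with $X_p=X$, such
  that for each edge $q\xrightarrow aq'$ of $\Delta$ the letter $a$
  maps $X_q$ bijectively onto~$X_{q'}$. Thus the pairs $(q,r)$ with
  $r\in X_q$ span a covering of $\Delta$ inside $\Delta\times\Gamma$.
\end{Lemma}

\begin{proof}
  The monoid induced on $\Gamma$ by $L_\Delta$ has as minimum ideal a
  group with identity~$1_X$. Hence every word of $L_\Delta$
  permutes~$X$. If $x$ leads from $p$ to $q$ and $y$ leads back, then
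  $x$ maps $X$ bijectively onto $X\cdot y^{-1}$. This set is therefore
  independent of $x$ and~$y$, and we take it for~$X_q$.
\end{proof}

A \emph{chain} is a graph with an initial and a final vertex such that
some directed path from the first to the second visits all vertices
and edges. It \emph{accepts} the pseudowords leading from the initial
to the final vertex. Morphisms of chains preserve these two vertices.
Quotients of chains are chains.

A chain \Cl A consists of its strongly connected components
$\Delta_0,\ldots,\Delta_k$ and, for each $i\ge1$, a single edge from
$\Delta_{i-1}$ to~$\Delta_i$. We call this edge a \emph{bridge} and
denote its label by~$a_i$. We base each $\Delta_i$ at the vertex where
it is entered. Suppose that \Cl A is deterministic. An accepted word
factors as $u=u_0a_1u_1\cdots a_ku_k$, with $u_i$ read in~$\Delta_i$,
and we put
\[
  u^{\Cl A}=z_{\Delta_0}u_0\,a_1\,z_{\Delta_1}u_1\cdots
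  a_k\,z_{\Delta_k}u_k .
\]
The words $u$ for which $u^{\Cl A}$ has a given value in a given
finite monoid form a regular language. So $u\mapsto u^{\Cl A}$ extends
continuously to all accepted pseudowords. These also admit
factorizations as above, and the displayed formula holds for each such
factorization. Note that \Cl A accepts $u^{\Cl A}$. We call
pseudowords of the form $u^{\Cl A}$ \emph{saturated}.

\begin{Lemma}
  \label{l:invariance}
  Let \Cl C be hereditary and let $\Gamma\in\Cl C$ be a chain
  accepting~$u$. If $u\sim v$, then $u^\Gamma\sim v^\Gamma$.
\end{Lemma}

\begin{proof}
  Suppose that $u^\Gamma$ leads from $p$ to $q$ in $\Gamma'\in\Cl C$.
  Then so does~$u$. In $\Gamma\times\Gamma'$, delete all edges lying
  over bridges of $\Gamma$, except those crossed in this reading
  of~$u$. The resulting graph belongs to \Cl C, so $v$ can be read in
  it between the same two vertices as~$u$. Therefore $v$ enters each
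  component $\Delta_i$ of $\Gamma$ at the same vertex of $\Gamma'$ as
  $u$ does. This vertex is fixed by $z_{\Delta_i}$, so $v^\Gamma$ leads
  from $p$ to~$q$. The lemma follows by symmetry.
\end{proof}

The next lemma is the finiteness statement behind our algorithms. The
graphs in it may grow without bound.

\begin{Lemma}
  \label{l:stable}
  Suppose that the idempotents of $M$ commute. Let
  $\Gamma_0\leftarrow\Gamma_1\leftarrow\cdots$ be morphisms of
  reversible chains, all accepting the pseudoword~$u$. Then the
  sequence $\varphi(u^{\Gamma_n})$ is eventually constant.
\end{Lemma}

\begin{proof}
  We use induction on the maximum of $\delta(\varphi(z_\Delta))$ over
  the components $\Delta$ of~$\Gamma_0$.

  A path through all edges of $\Gamma_n$ projects to a path that
  crosses each bridge of $\Gamma_0$ exactly once. So each such bridge
  has a unique preimage in~$\Gamma_n$. These preimages cut $\Gamma_n$
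  into chains lying over the components of $\Gamma_0$, compatibly with
  the morphisms, and $u^{\Gamma_n}$ factors accordingly. We may thus
  assume that $\Gamma_0$ is strongly connected.

  Let $e=\varphi(z_{\Gamma_0})$. If $x$ can be read from the initial
  vertex of $\Gamma_0$, then it can be completed to a loop, so
  $e\varphi(x)\Gr Re$. This applies to the prefixes of $u^{\Gamma_n}$.
  Hence $\varphi(z_\Delta)\ge_{\Cl J}e$ for every component $\Delta$
  of~$\Gamma_n$. By Lemma~\ref{l:ecom}(i), we also have
  $e\varphi(u^{\Gamma_n})=e\varphi(u)\Gr Re$.

  If, for some $n$, all these idempotents $\varphi(z_\Delta)$ are
  strictly \Cl J-above $e$, we apply the induction hypothesis to the
  sequence starting at~$\Gamma_n$. Otherwise
  $\varphi(u^{\Gamma_n})\le_{\Cl J}e$ for all~$n$, and
  Lemma~\ref{l:ecom}(ii) gives $\varphi(u^{\Gamma_n})=e\varphi(u)$.
\end{proof}

\section{Groups of bounded exponent}
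\label{sec:bounded}

In this section, \pv H is the pseudovariety of all finite groups of
exponent dividing a fixed positive integer, and \Cl C is a hereditary
class of \pv H-graphs. By the solution of the restricted Burnside
problem, with computable bounds \cite{VZ}, a free group of finite rank
has a largest quotient in \pv H, and this quotient can be computed
(see also \cite[p.~369]{RS}).

\begin{Lemma}
  \label{l:sigma}
  For each saturated pseudoword $w=u^{\Cl A}$ there is a chain
  $\Sigma(w)\in\Cl C$ with the following property: $w$ leads from $p$
  to $q$ in $\Gamma\in\Cl C$ if and only if some morphism
  $\Sigma(w)\to\Gamma$ sends the initial and final vertices to $p$
  and~$q$. Moreover, there is a word $u'$ such that $u'^{\Cl A}\sim w$
  and $\varphi(u'^{\Cl A})=\varphi(w)$.
\end{Lemma}

\begin{proof}
  Write $u=u_0a_1\cdots a_ku_k$ as before. Let $\tilde\Delta_i$ be the
  based covering of $\Delta_i$ corresponding to the largest quotient in
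  \pv H of the fundamental group of~$\Delta_i$. It is finite and
  strongly connected. Form a chain $\tilde{\Cl A}$ with components
  $\tilde\Delta_i$, where $\tilde\Delta_i$ is entered at its base and
  left at the vertex to which $u_i$ leads, and where the bridges are
  labeled~$a_i$. This chain accepts~$w$.

  Conversely, suppose that $z_{\Delta_i}$ is defined at a vertex $r$ of
  $\Gamma\in\Cl C$. By Lemma~\ref{l:lift}, the fundamental group of
  $\Delta_i$ permutes the domain $X$ of $z_{\Delta_i}$. It does so
  through a subgroup of $G_X\in\pv H$. Hence some morphism
  $\tilde\Delta_i\to\Gamma$ sends the base to~$r$. So every reading of
  $w$ in $\Gamma$ yields a morphism $\tilde{\Cl A}\to\Gamma$, and we
  may take $\Sigma(w)=\tilde{\Cl A}^\flat$.

  To obtain $u'$, replace each $u_i$ by a word that leads to the same
  vertex of $\tilde\Delta_i$ and has the same value in~$M$.
\end{proof}

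\begin{Prop}
  \label{p:saturated}
  Suppose that the idempotents of $M$ commute and that
  $\varphi(w)=\varphi(w')$ for all saturated pseudowords $w\sim w'$.
  Then $\varphi$ is \Cl C-determined.
\end{Prop}

\begin{proof}
  We first claim that, if a chain $\Gamma\in\Cl C$ accepts a pseudoword
  $u$, then there is a chain $\Gamma'\in\Cl C$ that accepts $u$, has a
  morphism to $\Gamma$, and satisfies
  $\varphi(u^{\Gamma'})=\varphi(u)$.

  Read $u$ in the product of $\Gamma$ with the Cayley graph of $M$,
  starting at the initial vertex and the identity. Every word is
  accepted by the chain that its path traces, and there are finitely
  many subgraphs. So some such chain \Cl A accepts~$u$. Let $w=u^{\Cl
    A}$. As \Cl A accepts $w$, so does $\Gamma$, and
  $\varphi(w)=\varphi(u)$. Put $\Gamma'=\Sigma(w)$. It maps to
  $\Gamma$, and it accepts $w$, hence also~$u$. It now suffices to show
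  that $u^{\Gamma'}\sim w$.

  Let $\Gamma''\in\Cl C$. If $w$ leads from $p$ to $q$ in $\Gamma''$,
  then so does $u^{\Gamma'}$, by Lemma~\ref{l:sigma}. Conversely,
  suppose that $u^{\Gamma'}$ leads from $p$ to~$q$. Then so does~$u$.
  By Lemma~\ref{l:lift}, whenever the reading of $u$ in
  $\Gamma'\times\Gamma''$ reaches a vertex $(r',r'')$, every loop of
  $\Gamma'$ at $r'$ has a label that can be read from~$r''$. Each
  idempotent inserted in $u$ to form $w$ fixes the corresponding
  vertex~$r'$. So it can be read from $r''$, and it fixes~$r''$. Thus
  $w$ leads from $p$ to $q$, which proves the claim.

  Now let $u\sim v$. Start with the empty product $\Gamma_0$, and apply
  the claim alternately to $u$ and~$v$. We obtain chains
  $\Gamma_0\leftarrow\Gamma_1\leftarrow\cdots$ in \Cl C, each accepting
  both $u$ and~$v$. By Lemma~\ref{l:invariance} and the hypothesis,
  $\varphi(u^{\Gamma_n})=\varphi(v^{\Gamma_n})$. This element is
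  alternately $\varphi(u)$ and $\varphi(v)$. By Lemma~\ref{l:stable},
  $\varphi(u)=\varphi(v)$.
\end{proof}

\begin{Thm}
  \label{t:decidable}
  If membership in \Cl C is decidable, then it is decidable whether a
  given homomorphism $\varphi$ is \Cl C-determined.
\end{Thm}

\begin{proof}
  First check that the idempotents of $M$ commute. Then run two
  searches in parallel. The first looks for finitely many graphs in
  \Cl C that determine~$\varphi$. The second looks for deterministic
  chains \Cl A, \Cl B and words $u$, $v$ accepted by them such that
  $u^{\Cl A}\sim v^{\Cl B}$ and $\varphi(u^{\Cl A})\ne\varphi(v^{\Cl
    B})$. The relation $u^{\Cl A}\sim v^{\Cl B}$ can be tested: it
  holds if and only if there are morphisms in both directions between
  the computable chains $\Sigma(u^{\Cl A})$ and $\Sigma(v^{\Cl B})$. By
  Lemma~\ref{l:sigma} and Proposition~\ref{p:saturated}, exactly one
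  search succeeds.
\end{proof}

Let \pv{POI} be the pseudovariety generated by the monoids of injective
order-preserving partial maps on finite linearly ordered sets
\cite{Fernandes}.

\begin{Cor}
  \label{c:decidable}
  For every decidable locally finite pseudovariety of groups \pv K, the
  pseudovariety $\pv{Inv}_{\pv K}$ is decidable. The pseudovariety
  \pv{POI} is also decidable.
\end{Cor}

\begin{proof}
  For the first statement, take for \Cl C the class of \pv K-graphs.
  For the second, take the reversible graphs admitting a linear order
  preserved by all letters. These are aperiodic, and the lexicographic
  order shows that they form a hereditary class.
\end{proof}

\section{Aperiodic inverse semigroups}
\label{sec:aperiodic}

Here \Cl C is the class of aperiodic graphs. The graph $\Cl A^\flat$
is then computed by repeating two operations. One is folding. The
other, applied to a reversible graph, identifies $p$ with $p\cdot x$
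when $x$ is a signed word some positive power of which fixes~$p$. This
is the graph counterpart of passing from a subgroup of a free group to
the least pure subgroup containing it (cf.~\cite{BMMW}).

For chains \Cl A and \Cl B, let $\Cl A\Cl B$ be obtained from their
disjoint union by identifying the final vertex of \Cl A with the
initial vertex of~\Cl B. We call this vertex, and its image in $(\Cl
A\Cl B)^\flat$, the \emph{junction}.

\begin{Thm}
  \label{t:criterion}
  The monoid $M$ belongs to $\langle\pv{Inv}\cap\pv A\rangle$ if and
  only if $M\in\pv A\cap\pv{ESl}$ and the following condition holds.
  \begin{itemize}
  \item[$(*)$] Let \Cl A and \Cl B be chains contained in the Cayley
    graph of $M$, with initial vertex $1$ and final vertices $s$
    and~$t$. If a word $x$ labels a loop at the junction of $(\Cl A\Cl
    B)^\flat$, then $s\,\varphi(x)^\omega\,t=st$.
  \end{itemize}
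\end{Thm}

\begin{proof}
  For necessity, choose words $u$ and $v$ accepted by \Cl A and~\Cl B.
  The coverings in the proof of Lemma~\ref{l:sigma} are now trivial. So
  every reading of $u^{\Cl A}v^{\Cl B}$ in an aperiodic graph yields a
  morphism from $(\Cl A\Cl B)^\flat$. Hence $u^{\Cl A}x^\omega v^{\Cl
    B}\sim u^{\Cl A}v^{\Cl B}$, and $(*)$ follows.

  For sufficiency, we apply Proposition~\ref{p:saturated}. Let $w\sim
  w'$ be saturated, so that we may take $\Gamma=\Sigma(w)=\Sigma(w')$.
  We show that
  \[
    \varphi(w)=\varphi(w^\Gamma)=\varphi(w'^\Gamma)=\varphi(w').
  \]

  Pass from $w$ to $w^\Gamma$ by inserting one idempotent at a time.
  Consider one step, from $uv$ to $uz_\Delta v$. Take chains \Cl A and
  \Cl B in the Cayley graph, starting at $1$, that accept $u$ and~$v$.
  Then $(\Cl A\Cl B)^\flat$ accepts $uv$, hence also~$w$. So there is a
  morphism $\Gamma\to(\Cl A\Cl B)^\flat$, and it sends the base of
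  $\Delta$ to the junction. Applying $(*)$ to a word $x\in L_\Delta$
  with $\varphi(x)=\varphi(z_\Delta)$ gives $\varphi(uz_\Delta
  v)=\varphi(uv)$. This proves the first and third equalities.

  For the second, let $x$ and $x'$ lead from the base of a component
  $\Delta$ to the same vertex, and let $y$ lead back. By aperiodicity,
  $e=\varphi(z_\Delta)$ is a zero of $\varphi(L_\Delta)$. For
  $g=\varphi(yx)^\omega$ we therefore have $e\varphi(x')g=e\varphi(x)$.
  Lemma~\ref{l:ecom}(i) gives $e\varphi(x')=e\varphi(x)$, as required.
\end{proof}

The lower bound below uses the two-layer construction of Higgins and
Margolis~\cite{HM}.

\begin{Thm}
  \label{t:pspace}
  For semigroups given by multiplication tables, membership in
  $\langle\pv{Inv}\cap\pv A\rangle$ is PSPACE-complete.
\end{Thm}

\begin{proof}
  The graphs $\Cl A\Cl B$ in $(*)$ have fewer than $2|M|$ vertices. To
  compute $(\Cl A\Cl B)^\flat$, we guess the signed words letter by
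  letter, storing only the induced partial injection. The values of the
  loops at the junction are found in the product with the Cayley graph.
  By Savitch's theorem, polynomial space suffices.

  It is PSPACE-complete to decide whether a reversible graph $\Gamma$
  is aperiodic \cite{BMMW}. Let $V$ be its vertex set and let $p\mapsto
  p'$ be a bijection onto a disjoint copy~$V'$. Let $S$ consist of the
  maps $p\mapsto(p\cdot a)'$ for $a\in A\cup\{1\}$, together with all
  partial injections of $V\cup V'$ of rank at most one. This is a
  semigroup of polynomial size. Let $\Delta$ be the graph of its
  action, over the alphabet~$S$. A signed word that can be read at two
  vertices of $\Delta$ alternates between maps of the first kind and
  their inverses. Hence $\Delta$ is aperiodic if and only if $\Gamma$
  is.

  If $\Delta$ is aperiodic, then $S\subseteq I(\Delta)$ lies in
  $\langle\pv{Inv}\cap\pv A\rangle$. Conversely, suppose that $S$ lies
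  in this pseudovariety, and base $\Delta$ at a vertex~$p$. Let $q$ and
  $r$ be vertices identified in $\Delta^\flat$, and take the rank one
  letters $a:p\mapsto q$ and $b:r\mapsto p$. Then $ab$ labels a loop at
  the base of $\Delta^\flat=\Sigma(z_\Delta)$, so $z_\Delta ab\sim
  z_\Delta$. The two sides have the same value in $S$, so $ab$ fixes
  $p$ in $\Delta$ and $q=r$. Thus $\Delta=\Delta^\flat$ is aperiodic.
\end{proof}

\section{Groups of unbounded exponent}
\label{sec:unbounded}

We say that \pv H has the \emph{extension property} if every \pv
H-graph is a subgraph of a graph in which the letters act as
permutations generating a group in~\pv H (cf.~\cite{MSW}). The
pseudovariety of all finite groups has this property.

\begin{Thm}
  \label{t:undecidable}
  Let \pv H be a pseudovariety of groups that is not locally finite and
  does not have the extension property. Then \IH\ is undecidable.
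\end{Thm}

\subsection{The extension property}

We first show that the theorem applies to many familiar
pseudovarieties.

\begin{Prop}
  \label{p:examples}
  The extension property fails if \pv H satisfies a nontrivial group
  identity, or consists of solvable groups of bounded Fitting height.
\end{Prop}

\begin{proof}
  In the first case, take a path labeled by a nonempty reduced signed
  word that is a law of~\pv H. This graph is aperiodic and has no
  extension of the required kind.

  In the second case, consider vertices $x_1,\ldots,x_n$ and letters
  $\sigma_1,\ldots,\sigma_{n-1}$ with
  \[
    x_i\cdot\sigma_i=x_{i+1},\qquad
    x_j\cdot\sigma_i=x_j\quad(j\ne i,i+1).
  \]
  The letters preserve the order, so this graph is aperiodic. We claim
  that, if permutations $\sigma_i$ and points $x_j$ satisfy these
  equations, and the $\sigma_i$ generate a solvable group of Fitting
  height at most $n-2$, then all $x_j$ are equal.

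  This is clear for $n=2$. Let $n\ge3$, and suppose that the $x_j$ are
  not all equal. Pass from their orbit to a nontrivial primitive
  quotient action. Their images are still not all equal, as otherwise
  the common image would be fixed by every generator. In a primitive
  solvable group, a point stabilizer complements the Fitting subgroup.
  So the stabilizer of $x_1$ has height at most $n-3$. It contains
  $\sigma_2,\ldots,\sigma_{n-1}$, whence $x_2=\cdots=x_n$ by induction.
  Now $\sigma_1$ fixes $x_3=x_2$ and sends $x_1$ to~$x_2$. So
  $x_1=x_2$, a contradiction.
\end{proof}

Combining Theorem~\ref{t:undecidable} with Corollary~\ref{c:decidable}
and \cite[Theorem~3.1]{AKlc}, we obtain the following dichotomy.

\begin{Cor}
  \label{c:dichotomy}
  Let \pv H be a decidable pseudovariety of groups without the
  extension property. Then \IH\ is decidable if and only if \pv H is
  locally countable. In particular, \IH\ is undecidable when \pv H
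  consists of all finite Abelian groups, all finite $p$-groups, all
  finite nilpotent groups, or all finite supersolvable groups.\qed
\end{Cor}

We leave open whether a proper pseudovariety of groups can have the
extension property. For groups of odd order, this is the question that
Herwig and Lascar \cite{HL} related to extending partial automorphisms
of tournaments.

For the rest of this section, fix \pv H as in
Theorem~\ref{t:undecidable}. It contains cyclic groups of arbitrarily
large prime power order. It is proper, so we may fix $m\ge2$ such that
the symmetric group $S_m$ is not in~\pv H.

\begin{Lemma}
  \label{l:gadget}
  There is an \pv H-graph $\Pi$, over an alphabet $B$, with vertices
  $\pi\ne\pi'$ such that:
  \begin{enumerate}[(i)]
  \item for every map from $B$ to a group in \pv H, some signed word
    leading from $\pi$ to $\pi'$ has value~$1$;
  \item no element of $B\cup B^{-1}$ can be read at both $\pi$
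    and~$\pi'$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  Take a connected \pv H-graph with no extension of the required kind.
  Suppose that (i) fails for all its pairs of distinct vertices. Taking
  a direct product, we find a group $G\in\pv H$ in which no signed word
  joining distinct vertices has value~$1$. Let $K\le G$ consist of the
  values of the signed words fixing a chosen vertex. The graph then
  embeds in the graph of right cosets of $K$, a contradiction. So (i)
  holds for some pair $\pi\ne\pi'$.

  Take two copies of this graph over disjoint alphabets, and identify
  $\pi'$ in the first with $\pi$ in the second. The two remaining
  distinguished vertices satisfy (i) and~(ii). A signed word that can
  be read at two vertices uses only one of the alphabets, so the result
  is an \pv H-graph.
\end{proof}

\subsection{Affine maps}

An \emph{affine system} consists of finitely many states, including
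two special states $s$ and $f$, and finitely many arrows $q\to r$,
each labeled by an affine map $\alpha:\mathbb Z^d\to\mathbb Z^d$. Its
\emph{configurations modulo $N$} are the pairs $(q,x)$ with
$x\in(\mathbb Z/N)^d$. Each arrow joins $(q,x)$ to $(r,\alpha(x))$ by
an undirected edge.

We start from a deterministic two-counter machine \Cl M, run with both
counters initially zero. It is undecidable whether \Cl M halts
\cite{Minsky}.

\begin{Lemma}
  \label{l:affine}
  From \Cl M one can compute an affine system such that:
  \begin{enumerate}[(i)]
  \item if \Cl M does not halt, then $(s,0)$ and $(f,0)$ are connected
    modulo every $N\ge1$;
  \item if \Cl M halts and $N$ is a sufficiently large prime power,
    then no configuration with state $s$ is connected modulo $N$ to one
    with state~$f$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  We may let the dimension depend on the state. To return to a common
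  dimension, add coordinates that every map ignores in its argument and
  sets to zero in its value.

  Give \Cl M a third counter, incremented by an extra step after each
  instruction. The states of this machine have dimension six, with
  coordinates $x=(n_1,y_1,n_2,y_2,n_3,y_3)$. The value $c$ of
  counter~$i$ is encoded by $(n_i,y_i)=(c+1,c!)$. For the moment we
  also allow as labels the maps $\mu_i$ that replace $(n_i,y_i)$ by
  $(n_i+1,n_iy_i)$. The arrows are as follows.
  \begin{itemize}
  \item An increment of counter $i$ from $q$ to $r$ gives an arrow
    $q\to r$ labeled~$\mu_i$. A decrement from $q$ to $r$ gives an
    arrow $r\to q$ labeled~$\mu_i$.
  \item The zero branch of a test of counter $i$, from $q$ to $r$,
    gives a new state with arrows to $q$ and~$r$. Both are labeled by
    the map that sets $n_i=1$.
  \item The states $s$ and $f$ have dimension zero. An arrow from $s$
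    to the initial state has constant value $(1,\ldots,1)$.
  \item For each machine state $q$, a new state has an arrow to $f$,
    and an arrow to $q$ labeled by the map that sets $n_3=0$.
  \end{itemize}
  If \Cl M does not halt, we follow its run until the third counter is
  $N-1$, and then pass to~$f$. This proves~(i).

  Suppose that \Cl M halts. Let $K$ be the set of machine
  configurations from which the final configuration of its run is
  reached. It is closed under predecessors and, by determinism, under
  successors. It is finite, because the third counter decreases with
  every two backward steps. Let $C$ bound the counters in $K$, let
  $N>(C+1)!$ be a prime power, and put $R=\mathbb Z/N$. Say that
  $(q,x)$ \emph{represents} $(q,c_1,c_2,c_3)\in K$ if $n_i=c_i+1$ and
  $y_iR=c_i!\,R$ for all~$i$.

  Consider such a representative. We have $n_i=1$ only if $c_i=0$, and
  $n_3\ne0$. Applying $\mu_i$ corresponds to incrementing counter~$i$.
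  A preimage under $\mu_i$ has coordinates $(c_i,y)$ with
  $c_iy=y_i\ne0$. This forces $c_i\ge1$ and, as $N$ is a prime power,
  $yR=(c_i-1)!\,R$. Hence each step between machine states leads to a
  representative of a successor or a predecessor, and no step leads
  towards~$f$. This proves~(ii).

  Finally, we eliminate each arrow $q\to r$ labeled $\mu_i$. Replace it
  by arrows $\alpha:q\to q'$, $\beta:q'\to q'$, $\gamma:q''\to q'$ and
  $\eta:q''\to r$, with new states $q'$ and $q''$, where
  \[
    \alpha(x)=(x,0,0),\quad \beta(x,j,z)=(x,j+1,z+y_i),\quad
    \gamma(x,z)=(x,n_i,z),
  \]
  and $\eta(x,z)$ is $x$ with $(n_i,y_i)$ replaced by $(n_i+1,z)$. Then
  $(q,x)$ is still connected to $(r,\mu_i(x))$. No new connections
  arise. Indeed, map $(q',x,j,z)$ to
  $\bigl(r,\eta(x,z+(n_i-j)y_i)\bigr)$ and $(q'',x,z)$ to
  $(r,\eta(x,z))$. This collapses the edges given by $\beta$, $\gamma$
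  and $\eta$, and turns those given by $\alpha$ into the old edges.
\end{proof}

\subsection{Two registers}

Let $F$ be the free group on $\ell_1,\ldots,\ell_d$. A \emph{register
  system} has finitely many states, including $s$ and $f$, and finitely
many transitions $q\to r$. For a finite quotient $G$ of $F$, its
configurations are the triples $(q,v_1,v_2)$ with $v_1,v_2\in G$. A
transition does one of three things: it multiplies one register on the
right by some $\ell_j^{\pm1}$; it requires one register to equal~$1$;
or it is \emph{blank} and only changes the state. Again the
transitions give undirected edges between configurations.

\begin{Lemma}
  \label{l:registers}
  From \Cl M one can compute a register system such that:
  \begin{enumerate}[(i)]
  \item if \Cl M does not halt, then $(s,1,1)$ and $(f,1,1)$ are
    connected for every~$G$;
  \item if \Cl M halts, then for some $G=(\mathbb Z/N)^d\in\pv H$ no
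    configuration with state $s$ is connected to one with state~$f$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  Take the affine system of Lemma~\ref{l:affine} and add an identity
  arrow at each state. For each arrow $\alpha:q\to r$, with
  $\alpha(x)=Lx+b$, lift $L$ to an endomorphism $\lambda$ of $F$ and
  $b$ to an element $\tilde b\in F$. Replace the arrow by
  \[
    q\xrightarrow{\ v_2=1\ }\alpha_1\xrightarrow{\ v_1=1\ }\alpha_2
    \xrightarrow{\ (\tilde b,1)\ }\alpha_3\xrightarrow{\ v_2=1\ }r .
  \]
  Here $(g,h)$ stands for a path of transitions that multiplies the
  registers by $g$ and~$h$. At $\alpha_1$ add loops $(\ell_j,\ell_j)$
  and $([\ell_i,\ell_j],1)$. As in Mikhailova's construction
  \cite{Mikhailova}, they generate the group of pairs with equal images
  in~$\mathbb Z^d$. At $\alpha_2$ add loops $(\lambda(\ell_j),\ell_j)$.

  For (i), let $N$ be the exponent of~$G$. If $w,w'\in F$ agree in
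  $(\mathbb Z/N)^d$, then $(q,w,1)$ and $(q,w',1)$ are connected through
  the state $\alpha_1$ of the identity arrow at~$q$. For an arrow
  $\alpha:q\to r$, the configuration $(q,w,1)$ is connected to
  $(\alpha_2,1,w^{-1})$, and so to $(r,\lambda(w)\tilde b,1)$. Thus
  connections modulo $N$ lift to the register system.

  For (ii), take a large prime power $N$ with $\mathbb Z/N\in\pv H$,
  and write $G$ additively. For a state $q$ of the affine system,
  $(q,v_1,v_2)$ is isolated unless $v_2=0$. Consider the map
  \begin{align*}
    (q,v_1,0)&\mapsto(q,v_1), &
    (\alpha_2,v_1,v_2)&\mapsto(r,v_1-Lv_2+b),\\
    (\alpha_1,v_1,v_2)&\mapsto(q,v_1-v_2), &
    (\alpha_3,v_1,v_2)&\mapsto(r,v_1-Lv_2).
  \end{align*}
  It sends configurations joined by one of the above tests, paths or
  loops to equal or adjacent configurations of the affine system. Now
  apply Lemma~\ref{l:affine}(ii).
\end{proof}

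By inserting blank transitions, we may assume the following normal
form. The state set is a disjoint union $Q_1\cup Q_2$. A transition
involving register~$i$ joins distinct states of~$Q_i$, and a blank
transition joins $Q_1$ to~$Q_2$. Both $s$ and $f$ lie in~$Q_2$. The
only transition at $s$ is blank, and its other end $s'$ is not
adjacent to~$f$.

\subsection{Moving tokens}

We simulate the register system by two tokens, which can exchange
places only by running from $s$ to~$f$.

Let $\Theta$ be the following undirected multigraph. It has a central
vertex $o$, joined by one edge to a vertex $\ast$, by one edge to each
state, and by two edges to each of the vertices $w_1,\ldots,w_d$. For
each non-blank transition $\tau$, there are vertices $\tau_0,\tau_1$
and edges $o\tau_0$ and $\tau_0\tau_1$. Finally, there are vertices
$p_i$ for $-m<i\le m$, called \emph{homes}, where $p_0=f$, $p_1=s$ and
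the other homes are new. They are joined by \emph{line edges}
$p_ip_{i+1}$ for $i\ne0$. The new homes are called \emph{outer}, and
all remaining vertices form the \emph{block}.

Identify $\ell_j$ with the closed path through $w_j$, so that $F$ is
the fundamental group of~$\Theta$. For a finite quotient $G$ of $F$,
take the corresponding covering of $\Theta-\ast$. Its vertices are the
pairs $(v,g)$, and $g$ is multiplied by $\ell_j$ along the second edge
from $w_j$ to~$o$. Attach a \emph{single} copy of $\ast$ to $(o,1)$,
and call the result~$\Theta_G$.

We specify some \emph{routes}, which are sequences of pairs of vertices
of~$\Theta$.
\begin{itemize}
\item A blank transition between $q\in Q_1$ and $r\in Q_2$ has the
  route $(q,o)$, $(q,r)$, $(o,r)$.
\item A transition $\tau:q\to r$ involving register~2 has the route
  \[
    \begin{gathered}
    (o,q),\ (\tau_0,q),\ (\tau_0,o),\ (\tau_0,w),\ (\tau_1,w),\\
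    (\tau_1,o),\ (\tau_1,r),\ (\tau_0,r),\ (o,r).
    \end{gathered}
  \]
  For a test, $w=\ast$. For multiplication by $\ell_j^{\pm1}$, we take
  $w=w_j$, and the second coordinate follows the closed
  path~$\ell_j^{\pm1}$.
\item For register~1, use the same route with the coordinates
  exchanged.
\item The \emph{entry} route is $(p_0,p_1),(o,p_1)$. The \emph{exit}
  route is $(o,p_0),(p_1,p_0)$.
\end{itemize}
In each step of a route, one coordinate crosses an edge $e$ while the
other stays at a vertex~$v$. We then say that $v$ \emph{permits}~$e$.
In addition, every home permits all line edges not incident with it,
and every outer home permits all edges within the block. There are no
other permissions. No vertex permits an edge incident with it.

Think of a set of vertices of $\Theta_G$ as a set of tokens. A
\emph{move} along an edge $e$ of $\Theta$, from its end $v$, carries
all tokens over $v$ along the lifts of $e$ and leaves the others in
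place. It is allowed if these lifts exist and all other tokens lie
over vertices that permit~$e$.

\begin{Lemma}
  \label{l:tokens}
  Fix a finite quotient $G$ of $F$.
  \begin{enumerate}[(i)]
  \item If $(s,1,1)$ and $(f,1,1)$ are connected, then every
    permutation of the set $\{(p_i,1):1\le i\le m\}$ is induced by a
    sequence of moves.
  \item If no configuration with state $s$ is connected to one with
    state $f$, then every sequence of moves that permutes a set of
    tokens returns each token to its own fiber over~$\Theta$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  Two tokens over $(q,o)$ or $(o,q)$ encode a configuration with state
  $q$, their $G$-coordinates being the registers. The route of a
  transition can be traversed exactly when the transition applies, and
  it has the same effect. Distinct routes can only meet at their ends.

  (i) The $m$ tokens can slide along the homes, keeping their order and
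  passing between $p_0$ and $p_1$ through~$o$. So any two consecutive
  tokens can be brought to $p_0$ and $p_1$, with the others at outer
  homes. The entry route, the simulated connection and the exit route
  then exchange these two tokens.

  (ii) Let $V_0=\{o,\ast,w_1,\ldots,w_d\}$. For $i=1,2$, let $V_i$
  consist of $Q_i$ and the vertices $\tau_0,\tau_1$ of the transitions
  involving register $3-i$. Order the vertices of $\Theta$ linearly so
  that
  \[
    p_{1-m}<\cdots<p_{-1}<V_1<V_0<V_2<p_2<\cdots<p_m ,
  \]
  with $p_0<p_1$ the two largest elements of~$V_2$. Every pair in a
  route is increasing, except the last pair of the exit route. So a
  move preserves the order of two tokens in different fibers, unless one
  stays over $p_0$ while the other moves along $op_1$. Call the latter
  a \emph{crossing}.

  Consider a sequence of moves that permutes a set~$X$. If it contains
  no crossing, then it preserves the order of the fibers, and we are
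  done. Otherwise, rotating the sequence cyclically, we may assume that
  $X$ has tokens over $p_0$ and $p_1$, and that all its other tokens lie
  over vertices permitting~$op_1$. Those vertices are $s'$ and the
  outer homes.

  Let $E$ be the family of two-element sets of tokens that can be
  reached, without crossings, from a set lying over $\{o,p_0\}$. Two
  tokens over distinct vertices of the block can only follow routes,
  until they lie over $\{p_0,p_1\}$. To get there from $\{o,p_0\}$
  without crossings, they would have to pass over $(o,p_1)$, thereby
  connecting $f$ to~$s$. So no member of $E$ lies over $\{p_0,p_1\}$,
  and every member lies over a pair from a route. None lies over
  $\{s',p_1\}$, from which $\{p_0,p_1\}$ can be reached without
  crossings. The pair $\{s',p_0\}$ is not on a route. Hence no subset
  of $X$ belongs to~$E$.

  Now follow two tokens of $X$ in different fibers. A crossing between
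  them changes both their order and their membership in~$E$. Any other
  move changes neither. They start and end outside $E$, so they end in
  their original order. The induced permutation of the fibers is
  therefore trivial.
\end{proof}

\subsection{The automaton}

For each edge $e$ of $\Theta$, choose an orientation $v\to v'$, with
$o\to\ast$ for the edge~$o\ast$. Take a copy $\Pi_e$ of the graph of
Lemma~\ref{l:gadget} over a new alphabet $B_e$, and a new letter~$c_e$.
Replace $e$ by $\Pi_e$ together with the edges
\[
  v\xrightarrow{c_e}\pi_e,\qquad v'\xrightarrow{c_e}\pi'_e .
\]
At every vertex that permits $e$, add a loop for each letter of
$B_e\cup\{c_e\}$.

Let $\Delta_1$ consist of $\ast$ and $\Pi_{o\ast}$, and let $\Delta_0$
consist of the remaining vertices. Within each $\Delta_i$, add an edge
from every vertex to every other vertex. Each of these edges is
labeled by its own \emph{auxiliary} letter. The result is a reversible
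chain \Cl A with components $\Delta_0$ and $\Delta_1$ and one bridge,
labeled $c=c_{o\ast}$. Its initial vertex is $o$ and its final vertex
is~$\pi_{o\ast}$.

Let $M$ be the syntactic monoid of the language accepted by~\Cl A.
Since $\Pi$ and $m$ are fixed, $M$ is computable from~\Cl M.
Theorem~\ref{t:undecidable} therefore follows from the next two
propositions.

\begin{Prop}
  \label{p:halts}
  If \Cl M halts, then $M\in\IH$.
\end{Prop}

\begin{proof}
  Take $G\in\pv H$ as in Lemma~\ref{l:registers}(ii). Form the covering
  of $\Delta_0$ with fiber $G$ in which the coordinate in $G$ changes
  only along one edge labeled $c_e$ of each closed path $\ell_j$, in
  accordance with~$\Theta_G$. Attach a single copy of the bridge and of
  $\Delta_1$ at $(o,1)$. This gives a reversible graph $\Gamma$ over
  \Cl A. It contains the vertices of $\Theta_G$, which we call
  \emph{main} vertices. A word is accepted by \Cl A if and only if it
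  leads in $\Gamma$ from some $(o,g)$ to~$\pi_{o\ast}$. So $M$ divides
  $I(\Gamma)$, and it suffices to show that each group $G_X$ lies
  in~\pv H.

  Suppose first that $G_X$ preserves each fiber over~\Cl A. Two vertices
  in one fiber cannot both cross the bridge. So each element of $G_X$
  acts on each fiber of $X$ as a translation by an element of $G$, and
  $G_X\in\pv H$. We may thus assume that $X$ meets at least two fibers.
  Then no auxiliary letter occurs in a signed word defined on all
  of~$X$.

  Suppose that $X$ has a vertex over some~$\Pi_e$. The only signed
  letters that may be defined on $X$ are $c_e^{-1}$ and those in
  $B_e^{\pm1}$. If $c_e^{-1}$ can never be read, then $G_X$ is computed
  in the subgraph labeled by~$B_e$. That subgraph is a disjoint union of
  copies of $\Pi$ and one-vertex graphs, so $G_X\in\pv H$. Otherwise
  some signed word maps $X$ bijectively onto a set $X'$ of main
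  vertices, and $G_X\simeq G_{X'}$.

  So let $X$ consist of main vertices. A signed letter defined on $X$
  either fixes $X$ pointwise, or is some $c_e$ that carries the vertices
  over the ends of $e$ into copies of~$\Pi_e$. In the latter case all
  other vertices of $X$ lie over vertices that permit~$e$. Only
  elements of $B_e^{\pm1}$ can follow, until $c_e^{-1}$ is read. If both
  ends of $e$ were occupied, then $c_e^{-1}$ must be read at once, by
  Lemma~\ref{l:gadget}(ii). In all cases the net effect is trivial or is
  a move along~$e$. Thus every element of $G_X$ is induced by a sequence
  of moves. By Lemma~\ref{l:tokens}(ii), it preserves the fibers, and
  this case was treated above.
\end{proof}

\begin{Prop}
  \label{p:runs}
  If \Cl M does not halt, then $M\notin\IH$.
\end{Prop}

\begin{proof}
  Suppose that $M\in\IH$. Then there is an \pv H-graph $\Gamma_0$ such
  that acceptance of a pseudoword by \Cl A depends only on its action
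  on~$\Gamma_0$. The pseudoword $w=z_{\Delta_0}c\,z_{\Delta_1}$ is
  accepted. List its domain in $\Gamma_0$ as a tuple $r$, which is a
  vertex of a direct power $\Gamma$ of~$\Gamma_0$. Then $\Gamma$ is an
  \pv H-graph. By Lemma~\ref{l:lift}, the graph $\Cl A\times\Gamma$
  contains connected coverings $\hat\Delta_0\ni(o,r)$ and
  $\hat\Delta_1\ni(\pi_{o\ast},r\cdot c)$ of $\Delta_0$ and~$\Delta_1$.
  Being finite, they are strongly connected.

  For each edge $e$ of $\Theta$, let $Y_e$ be the set of second
  coordinates of the vertices of $\hat\Delta_0\cup\hat\Delta_1$ that lie
  over vertices permitting~$e$. Each letter of $B_e\cup\{c_e\}$ permutes
  $Y_e$, and $G_{Y_e}\in\pv H$. By Lemma~\ref{l:gadget}(i), some signed
  word $y'_e$ over $B_e$ leads from $\pi_e$ to $\pi'_e$ and fixes $Y_e$
  pointwise. Put $y_e=c_ey'_ec_e^{-1}$. In \Cl A, this word leads from
  one end of $e$ to the other. In $\hat\Delta_0\cup\hat\Delta_1$, it
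  fixes every vertex lying over a vertex that permits~$e$.

  The words $y_e$ turn the vertices of $\hat\Delta_0$ lying over
  $\Theta-\ast$ into a finite covering of $\Theta-\ast$. Let $G$ be its
  monodromy group. There is then a map from $\Theta_G$ to
  $\hat\Delta_0\cup\hat\Delta_1$ that sends $(o,1)$ to $(o,r)$ and
  $\ast$ to $(o,r)\cdot y_{o\ast}$, and under which every move along $e$
  is realized by $y_e$ or~$y_e^{-1}$.

  Let $(p_i,r_i)$ be the image of $(p_i,1)$. By
  Lemmas~\ref{l:registers}(i) and~\ref{l:tokens}(i), signed words
  realize every permutation of $(p_1,r_1),\ldots,(p_m,r_m)$. Since
  $\Gamma$ is an \pv H-graph and $S_m\notin\pv H$, we must have
  $r_i=r_j$ for some $i\ne j$.

  In $\hat\Delta_0$, choose a word $x$ leading from $(o,r)$ to
  $(p_i,r_i)$. Choose also a word $x'$ that leads from $(p_j,r_j)$ to
  $(o,r)$ and starts with an auxiliary letter. Then $xx'$ fixes $r$, so
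  $(xx')^\omega w$ and $w$ act alike on~$\Gamma_0$. But the first letter
  of $x'$ cannot be read at $p_i$ in \Cl A. So $(xx')^\omega w$ is not
  accepted, a contradiction.
\end{proof}

\section{The inequality \texorpdfstring{$1\le x^n$}{1<=x\textasciicircum n}}
\label{sec:powers}

Fix $n\ge1$. Let $\langle\op1\le x^n\cl\rangle$ be the pseudovariety of
monoids generated by the finite ordered monoids satisfying $1\le x^n$.
It is contained in
\[
  (\pv{BG})_n=\op(xy^n)^\omega=(y^nx)^\omega,\ x^{\omega+n}=x^\omega\cl
\]
by \cite[Proposition~4.2]{AKins}. The conjecture recorded in
\cite{AKlc} is that equality holds. For $n=1$, this is the theorem of
Straubing and Th\'erien \cite{ST}. In general one needs further
pseudoidentities, which resemble those of Knast \cite{Knast}.

Let $P_n$ be the set of pairs of words $(x_1\cdots x_k,\ t_k\cdots
t_1)$, with $k\ge0$, in which every $x_it_i$ is an $n$th power.

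\begin{Thm}
  \label{t:powers}
  Within $(\pv{BG})_n$, the pseudovariety $\langle\op1\le x^n\cl\rangle$
  is defined by the pseudoidentities
  \begin{equation}
    \label{eq:K}
    (xy)^\omega\,xt\,(zt)^\omega=(xy)^\omega(zt)^\omega
    \qquad\bigl((x,t),(y,z)\in P_n\bigr).
  \end{equation}
\end{Thm}

\begin{proof}
  The inequality $1\le x^n$ implies $1\le xt$ and $1\le yz$ for pairs in
  $P_n$. Hence it implies
  \[
    (xy)^\omega(zt)^\omega\le(xy)^\omega xt(zt)^\omega
    \le(xy)^{\omega+1}(zt)^{\omega+1}\le\cdots
    \le(xy)^\omega(zt)^\omega ,
  \]
  and so~\eqref{eq:K}.

  Conversely, let $M\in(\pv{BG})_n$ satisfy~\eqref{eq:K}. Let $d\in M$
  be an $n$th power, let $g\in M$, and put $e=(dg)^\omega=(gd)^\omega$.
  Then $ed=de$ lies in the group with identity~$e$. Since
  $d^{\omega+1}=d^\omega$, we get $ed=e$. It follows that $sd\Gr Rs$
  implies $sd=s$, and dually.

  Now let $s=adb$ be regular, and take idempotents $e\Gr Rs\Gr Le'$.
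  The preceding remark gives $eab=s=abe'$. Consequently,
  \begin{equation}
    \label{eq:delete}
    ab\ge_{\Cl J}s,\quad\text{and}\quad ab=s\ \text{ if }\ ab\Gr Js .
  \end{equation}

  \emph{We claim that, along a sequence of words each obtained from the
    previous one by deleting an $n$th power, the value of $\varphi$
    changes a bounded number of times.}

  By Ramsey's theorem there is $K$ such that every word is a product of
  at most $K$ \emph{pieces}, each a letter or a nonempty word with
  regular value. Give a piece with regular value $s$ the weight
  $(K+1)^{\delta(s)}$, and any other piece weight~1. Factor the first
  word in this way, and follow the pieces through the deletions. A piece
  may lose a prefix, a suffix or an $n$th power, or it may disappear. By
  \eqref{eq:delete}, a regular value can only go up in the \Cl J-order.
  When it goes strictly up, we factor the piece again.

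  Call a deletion \emph{quiet} if no piece disappears or changes its
  \Cl J-class. Every other deletion decreases the total weight. So the
  number of those deletions and the number of pieces are both at most
  $K(K+1)^{|M|}$.

  Consider a run of quiet deletions and the tuples of values of the
  pieces. By \eqref{eq:delete}, a deletion inside one piece does not
  change the tuple. Any other quiet deletion removes a suffix of one
  piece and a prefix of the next, whose product is an $n$th power.
  Suppose that the tuple $(s_1,\ldots,s_k)$ occurs twice, and consider a
  moment in between. Omitting $\varphi$, the tuple at that moment has
  entries $t_{i-1}s_ix_i$, where
  \[
    s_i=z_{i-1}t_{i-1}\,s_i\,x_iy_i ,\qquad
    (x_i,t_i),(y_i,z_i)\in P_n ,
  \]
  and the words with index $0$ or $k$ are empty. Iterating gives
  $s_i=(z_{i-1}t_{i-1})^\omega s_i(x_iy_i)^\omega$. By \eqref{eq:K}, we
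  have $s_ix_it_is_{i+1}=s_is_{i+1}$, so the whole word has value
  $s_1\cdots s_k$ at that moment. Thus no tuple recurs after the value
  has changed. The number of tuples is bounded, and the claim follows.

  For a language $L$, let ${\downarrow}L$ be its closure under deletion
  of $n$th powers. If $L$ is regular, then so is ${\downarrow}L$, by
  Benois' saturation argument \cite{Benois}: in an automaton for $L$,
  repeatedly add an empty transition wherever an $n$th power labels a
  path. The complement of ${\downarrow}L$ is closed under insertion of
  $n$th powers, so its syntactic ordered monoid satisfies $1\le x^n$.

  For sequences of elements of $M$ with distinct consecutive terms,
  define $L_{()}=A^*$ and
  \[
    L_{(s_1,\ldots,s_k)}
    ={\downarrow}\bigl(L_{(s_1,\ldots,s_{k-1})}\cap\varphi^{-1}(s_k)\bigr).
  \]
  By the claim, only finitely many of these languages are nonempty. If
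  $w\in L_{(s_1,\ldots,s_k)}$ with $k$ maximal, then $\varphi(w)=s_k$.
  So $\varphi(w)$ is determined by which of these languages
  contain~$w$. Hence $M$ divides the product of their syntactic monoids.
\end{proof}

\begin{Cor}
  \label{c:powers}
  For each $n$, membership in $\langle\op1\le x^n\cl\rangle$ is
  decidable in polynomial time. For $n\ge2$, this pseudovariety is
  strictly contained in $(\pv{BG})_n$.
\end{Cor}

\begin{proof}
  The values of the pairs in $P_n$ form the submonoid of $M\times
  M^{\mathrm{op}}$ generated by the pairs $((ab)^ia,\ b(ab)^{n-1-i})$
  with $a,b\in M$ and $0\le i<n$. So \eqref{eq:K} can be checked in
  polynomial time.

  Let $n\ge2$, $\alpha=ab$ and $\beta=b^{n-1}a^{n-1}$. Let $M$ be the
  syntactic monoid of $L=\alpha^+\beta^+$. For all $k\ge1$ we have
  $\alpha^k\beta^k\in L$ and $\alpha^ka^n\beta^k\notin L$. So $M$ fails
  \eqref{eq:K} for the pairs $(a,a^{n-1})$ and $(b,b^{n-1})$.

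  The words $\alpha$ and $\beta$ are primitive, so $L$ is star-free and
  $M$ is aperiodic. It remains to check that $(uv^n)^\omega$ and
  $(v^nu)^\omega$ have the same value for all words $u$ and $v$, with
  $v$ nonempty. Both values are zero unless all powers of $uv^n$ are
  factors of powers of one word $\gamma\in\{\alpha,\beta\}$. Suppose
  that they are. Powers of $\gamma$ contain neither $a^n$ nor $b^n$, so
  $v$ contains $ab$ or~$ba$. Each of these factors occurs once per
  period of~$\gamma$. Hence $|\gamma|$ divides $|v|$ and $|uv^n|$. Then
  $u$ and $v$ are powers of the same conjugate of $\gamma$, and they
  commute.
\end{proof}

\end{document}
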